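\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\Om}{{\Omega}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\del}{{\delta}}
\newcommand{\Del}{{\Delta}}
\newcommand{\gam}{{\gamma}}
\newcommand{\Gam}{{\Gamma}}
\newcommand{\Sig}{{\Sigma}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\ka}{{\kappa}}
\newcommand{\bbR}{{\mathbb R}}

\begin{document}
\title[Nonconventional sums]{A Short Proof of the Functional
Erd\H os--R\'enyi Law for Nonconventional Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2000]{Primary: 60F15 Secondary: 60F10, 60F17}
\keywords{laws of large numbers, large deviations, nonconventional sums,
mixing.}

\begin{abstract}\noindent
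We give a short proof of Kifer's functional Erd\H os--R\'enyi law for the sums
$\Sig_n=\sum_{j=1}^nF(X_j,X_{2j},\dots,X_{\ell j})$ built from an exponentially
$\psi$-mixing sequence. One inequality, which compares windows of these sums
with independent identically distributed random curves, yields both the upper
and the lower bound. It also yields the strong law of large numbers, which
takes care of the windows near the origin.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Consider the partial sums $\Sig_n$ of bounded centered independent identically
distributed (i.i.d.) random variables $X_1,X_2,\dots$ with Cram\'er rate
function $I$. Erd\H os and R\'enyi \cite{ER} found that the largest average
over a window of logarithmic length has a deterministic limit: if
$0<\be<\operatorname{ess\,sup}X_1$ and $b=[\ln n/I(\be)]$, then almost surely
(a.s.)
\begin{equation}\label{1.1}
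\lim_{n\to\infty}\max_{0\le m\le n-b}\frac{\Sig_{m+b}-\Sig_m}{b}=\be .
\end{equation}
Borovkov \cite{Bor} gave a functional version, in which the rescaled paths of
the sums over all such windows fill out a level set of the large deviations
functional. Extensions of (\ref{1.1}) to mixing processes and dynamical systems
can be found in \cite{DK} and \cite{DN}, and a functional law under mixing in
\cite{Ki4}.

For the nonconventional sums
\begin{equation}\label{1.2}
\Sig_n=\sum_{j=1}^nF(X_j,X_{2j},\dots,X_{\ell j}),\qquad \Sig_0=0,
\end{equation}
summands arbitrarily far apart may share an argument. Kifer proved (\ref{1.1})
for these sums with i.i.d.\ $X_j$ in \cite{Ki2}, relying on the nonconventional
large deviations of \cite{KV}. In \cite{Ki3} he proved the functional law for
exponentially $\psi$-mixing $X_j$, by comparing $\Sig_n$ with a sum $T_n$ in
which the $\ell$ arguments of $F$ come from independent copies of the process.
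We know of no other proof of the latter theorem.

This paper proves the same theorem without the two longest parts of the
argument in \cite{Ki3}. The first of them is in the lower bound, where one
passes from $\Sig_n$ to $T_n$, shows that the product process is $\psi$-mixing,
and then approximates and decouples a second time to separate the windows of
$T_n$. Here all arguments in all chosen windows are decoupled at once. The
result is one inequality (Lemma \ref{lem3.2}), which gives the upper bound when
applied to one window and the lower bound when applied to many. The second part
concerns the windows near the origin, where the ranges of the $\ell$ arguments
overlap. In \cite{Ki3} they are cut into pieces, each of which needs its own
decoupling and large deviations estimate. Here they need no further
probability estimate: the upper bound for the remaining windows, taken at
level zero, already forces $\Sig_n/n\to0$.

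The ingredients which are not new are the following. The scheme of a union
bound on one side and many independent trials on the other goes back to
\cite{ER}. The use of $T_n$ and the order of steps (approximate, decouple,
remove the approximation) come from \cite{Ki3}. The spacing of windows by about
$\ln^2n$ and the slight contraction of the target curve appear in \cite{Ki3}
and \cite{Ki4}. From \cite{Ki2} we take the choice of windows in a range whose
dilates by $1,\dots,\ell$ are disjoint, and the estimate of an early increment
by two partial sums. Decoupling of separated blocks in total variation is
classical (cf.\ \cite{VR} and Lemma 3.1 of \cite{Ki3}), and a nonconventional
strong law was proved by means of mixingales in \cite{Ki1}. We reprove what we
need of these facts, and the only substantial result we quote is the finite
dimensional G\"artner--Ellis theorem.

Section \ref{sec2} contains the assumptions and statements, and Section
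\ref{sec3} the basic estimates. The two halves of the theorem are proved in
Sections \ref{sec4} and \ref{sec5}, and the law in the form (\ref{1.1}) is
deduced in Section \ref{sec6}. The standard large deviations bounds for $T_n$,
which \cite{Ki3} quotes from \cite{FW}, are verified in the Appendix.

\section{Preliminaries and main results}\label{sec2}

Throughout, $X_1,X_2,\dots$ is a stationary sequence of random vectors in
$\bbR^\wp$ on a probability space $(\Om,\cF,P)$, the function
$F:\bbR^{\wp\ell}\to\bbR^d$ is Borel with $D=\sup|F|<\infty$, and $\Sig_n$ is
given by (\ref{1.2}). We are given $\sigma$-algebras $\cF_{m,n}\subset\cF$,
$-\infty\le m\le n\le\infty$, which increase with the interval $[m,n]$ and are
exponentially $\psi$-mixing. That is, for some $\ka_1>0$,
\begin{equation}\label{2.1}
|P(A\cap B)-P(A)P(B)|\le\psi(n)P(A)P(B),\qquad\psi(n)=\ka_1^{-1}e^{-\ka_1n},
\end{equation}
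whenever $A\in\cF_{-\infty,k}$, $B\in\cF_{k+n,\infty}$ and $k,n\ge0$. With
$\mu$ denoting the law of $X_1$, the function $F$ is normalized by
\begin{equation}\label{2.2}
\int F(x_1,\dots,x_\ell)\,d\mu(x_1)\cdots d\mu(x_\ell)=0 .
\end{equation}
The process is tied to the $\sigma$-algebras in one of two ways.

(A) For some integer $r_0\ge1$ every $X_n$ is $\cF_{n-r_0,n+r_0}$-measurable.

(B) For some $\ka_2,\ka_3>0$, all $x_i,y_i\in\bbR^\wp$ and all $n,r\ge1$,
\begin{gather}
|F(x_1,\dots,x_\ell)-F(y_1,\dots,y_\ell)|\le
\ka_2^{-1}\sum_{i=1}^\ell|x_i-y_i|^{\ka_2},\label{2.3}\\
E|X_n-X_{n,r}|^{\ka_2}\le\ka_3^{-1}e^{-\ka_3r},\quad\text{where }
X_{n,r}=E(X_n|\cF_{n-r,n+r}).\label{2.4}
\end{gather}

Take independent copies $X^{(1)},\dots,X^{(\ell)}$ of the process, which by
stationarity may be indexed from $0$, and put
\[
\xi_j=F(X^{(1)}_j,X^{(2)}_{2j},\dots,X^{(\ell)}_{\ell j}),\qquad
T_n=\sum_{j=1}^n\xi_j .
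\]
The last assumption is that there is a differentiable function
$\Pi:\bbR^d\to\bbR$ such that, for every step function $\al:[0,1]\to\bbR^d$,
\begin{equation}\label{2.5}
\lim_{n\to\infty}\frac1n\ln E\exp\Big(n\int_0^1(\al_u,\xi_{[un]})\,du\Big)
=\int_0^1\Pi(\al_u)\,du .
\end{equation}
These are the hypotheses of \cite{Ki3}, except that we do not require $\Pi$ to
be twice differentiable with a positive definite Hessian at zero.

By a curve we mean a bounded map $\gam:[0,1]\to\bbR^d$. We write
$\rho(\gam,\eta)=\sup_u|\gam_u-\eta_u|$, and $H$ for the corresponding Hausdorff
distance between sets of curves. Put
\[
I(\be)=\sup_{\al\in\bbR^d}\big((\al,\be)-\Pi(\al)\big),\qquad
S(\gam)=\int_0^1I(\dot\gam_u)\,du,
\]
with $S(\gam)=\infty$ unless $\gam$ is absolutely continuous, and let
$\Phi(a)=\{\gam:\gam_0=0,\ S(\gam)\le a\}$ for $a\ge0$. For integers $m\ge0$ and
$b\ge1$ define the random curves
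\[
V_{m,b}(u)=\frac{\Sig_{m+[ub]}-\Sig_m}{b},\qquad U_b(u)=\frac{T_{[ub]}}{b},
\qquad u\in[0,1].
\]
Finally, let $b_c(n)=[c\ln n]$ and
$W^c_n=\{V_{m,b_c(n)}:\,0\le m\le n-b_c(n)\}$. The next two statements are
Theorem 2.1 and Corollary 2.2 of \cite{Ki3}.

\begin{theorem}\label{thm2.1}
Suppose that (\ref{2.1}), (\ref{2.2}), (\ref{2.5}) and one of {\rm(A)}, {\rm(B)}
are satisfied. Then for every $c>0$,
\begin{equation}\label{2.6}
\lim_{n\to\infty}H(W_n^c,\Phi(1/c))=0\quad\text{a.s.}
\end{equation}
\end{theorem}

\begin{corollary}\label{cor2.2}
If, moreover, $d=1$, $0<\be<\sup\{x:I(x)<\infty\}$ and $c=1/I(\be)$, then
\[
\lim_{n\to\infty}\max_{0\le m\le n-b_c(n)}V_{m,b_c(n)}(1)=\be\quad\text{a.s.}
\]
\end{corollary}

\section{Basic estimates}\label{sec3}

The first lemma records the usual consequences of (\ref{2.2}) and (\ref{2.5}).
It involves neither mixing nor the sums $\Sig_n$, and its proof is in the
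Appendix.

\begin{lemma}\label{lem3.1}
{\rm(i)} We have $I(0)=0<I(\be)$ for $\be\ne0$, and so $\Phi(0)=\{0\}$. Every
$\Phi(a)$ is totally bounded.

{\rm(ii)} Given $a\ge0$ and $\ve>0$, there is $\del>0$ such that for all large
$b$,
\begin{equation}\label{3.1}
P\{\rho(U_b,\Phi(a))\ge\ve\}\le e^{-(a+2\del)b}.
\end{equation}

{\rm(iii)} Given $a>0$, $\ve>0$ and $\gam\in\Phi(a)$, there is $\del\in(0,a)$
such that for all large $b$,
\begin{equation}\label{3.2}
P\{\rho(U_b,\gam)<\ve\}\ge e^{-(a-2\del)b}.
\end{equation}
\end{lemma}

The curve $V_{m,b}$ is a function of $\ell$ blocks of the process, which start
just after the times $m,2m,\dots,\ell m$ and have length at most $\ell b$. If the
blocks of several windows are all far apart, then these windows behave like
independent copies of $U_b$.

\begin{lemma}\label{lem3.2}
For every $\ve>0$ there are $C,\ka>0$ with the following property. Let
$b\ge1$, $g\ge2\ell b$, and let $J$ be a set of $N\ge1$ positive integers such
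that any two of the $\ell N$ products $im$, $1\le i\le\ell$, $m\in J$, differ by
at least $g$. Then for every nonempty set of curves $\Gam$,
\begin{equation}\label{3.3}
P\Big\{\min_{m\in J}\rho(V_{m,b},\Gam)\ge3\ve\Big\}\le
\big(P\{\rho(U_b,\Gam)\ge\ve\}\big)^N+CNe^{-\ka g}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $g$ is large, since bounded $g$ are covered by the choice of
$C$. Put $r=[g/6]$, and in the case (A) put $X_{n,r}=X_n$. Let $Y$ and $\hat Y$
be the arrays made of the $\ell N$ blocks
\[
Y_{i,m}=(X_{i(m+j)})_{1\le j\le b},\qquad
\hat Y_{i,m}=(X_{i(m+j),r})_{1\le j\le b},\qquad 1\le i\le\ell,\ m\in J.
\]
Let $Z$ and $\hat Z$ be arrays such that the pairs $(Z_{i,m},\hat Z_{i,m})$ are
independent and each is distributed as $(Y_{i,m},\hat Y_{i,m})$.

The block $\hat Y_{i,m}$ is $\cF_{im-r,\,im+\ell b+r}$-measurable, and these
index intervals are separated by gaps of at least $g-\ell b-2r\ge r$. List the
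blocks from left to right. Let $\nu$ be the joint law of the first $s$ of them,
and let $\nu'$ be the product of the joint law of the first $s-1$ and the law
of the $s$-th. By (\ref{2.1}) we have $\nu\le(1+\psi(r))\nu'$ on measurable
rectangles, and hence on their finite disjoint unions. By the monotone class
theorem,
\begin{equation}\label{3.4}
\nu(B)\le\nu'(B)+\psi(r)\quad\text{for all Borel sets }B.
\end{equation}
Induction on $s$ and Fubini's theorem now give, for all Borel sets $B$,
\begin{equation}\label{3.5}
P\{\hat Y\in B\}\le P\{\hat Z\in B\}+\ell N\psi(r).
\end{equation}

For an array $y=(y_{i,m,j})$ put
\[
\gam^m_u(y)=\frac1b\sum_{1\le j\le ub}F(y_{1,m,j},\dots,y_{\ell,m,j}),\qquad
G(y)=\min_{m\in J}\rho(\gam^m(y),\Gam).
\]
In the case (A) we have $Y=\hat Y$ and $Z=\hat Z$ a.s. In the case (B), by
(\ref{2.3}),
\[
|G(y)-G(y')|\le(\ka_2b)^{-1}\sum_{i,m,j}|y_{i,m,j}-y'_{i,m,j}|^{\ka_2}.
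\]
So, by (\ref{2.4}) and Markov's inequality, each of the events
$|G(Y)-G(\hat Y)|>\ve$ and $|G(Z)-G(\hat Z)|>\ve$ has probability at most $\Del$,
where $\Del=0$ in the case (A) and
$\Del=\ell N(\ve\ka_2\ka_3)^{-1}e^{-\ka_3r}$ in the case (B). Together with
(\ref{3.5}) this gives
\begin{align*}
P\{G(Y)\ge3\ve\}&\le P\{G(\hat Y)\ge2\ve\}+\Del\\
&\le P\{G(\hat Z)\ge2\ve\}+\Del+\ell N\psi(r)\\
&\le P\{G(Z)\ge\ve\}+2\Del+\ell N\psi(r).
\end{align*}
This is (\ref{3.3}), because $\gam^m(Y)=V_{m,b}$, while the curves $\gam^m(Z)$,
$m\in J$, are independent and, by stationarity, distributed as $U_b$.
\end{proof}

Mixing enters the whole argument only through (\ref{3.4}). That inequality is
also true with the coefficient of absolute regularity (see \cite{Bra}) in place
of $\psi$, and so exponential decay of this smaller coefficient can replace
(\ref{2.1}) in Theorem \ref{thm2.1}.

\section{The upper bound}\label{sec4}

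Our aim in this section is to prove that
\begin{equation}\label{4.1}
\lim_{n\to\infty}\max_{V\in W^c_n}\rho(V,\Phi(1/c))=0\quad\text{a.s.}
\end{equation}
Fix $a\ge0$ and $\ve>0$, and take $\del$ from (\ref{3.1}). For $m\ge2\ell b$ apply
Lemma \ref{lem3.2} with $J=\{m\}$, $g=m$ and $\Gam=\Phi(a)$. For large $b$ we get
\[
\sum_{2\ell b\le m\le e^{(a+\del)b}}P\{\rho(V_{m,b},\Phi(a))\ge3\ve\}\le
e^{-\del b}+C\sum_{m\ge2\ell b}e^{-\ka m},
\]
which is summable in $b$. By the Borel--Cantelli lemma, a.s.\ for all large $b$,
\begin{equation}\label{4.2}
\rho(V_{m,b},\Phi(a))<3\ve\quad\text{whenever}\quad
2\ell b\le m\le e^{(a+\del)b}.
\end{equation}

We use this twice. First take $a=0$ and $m=2\ell b$. Since $\Phi(0)=\{0\}$ and
$\ve$ is arbitrary, $\Sig_{(2\ell+1)b}-\Sig_{2\ell b}=o(b)$ a.s. The summands are
bounded, so $L=\limsup_n|\Sig_n|/n$ is finite and can be computed along the
multiples of $2\ell+1$. Thus a.s.
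\[
L=\limsup_{b\to\infty}\frac{|\Sig_{(2\ell+1)b}|}{(2\ell+1)b}
=\limsup_{b\to\infty}\frac{|\Sig_{2\ell b}|}{(2\ell+1)b}
\le\frac{2\ell}{2\ell+1}\,L .
\]
Hence $L=0$, and therefore a.s.
\begin{equation}\label{4.3}
\max_{0\le m<2\ell b}\rho(V_{m,b},0)\le\frac2b\max_{k\le(2\ell+1)b}|\Sig_k|\to0
\quad\text{as }b\to\infty .
\end{equation}

Now take $a=1/c$ and $b=b_c(n)$. For large $n$ we have
$n<e^{a(b+1)}\le e^{(a+\del)b}$, so every curve of $W_n^c$ is covered by
(\ref{4.2}) or by (\ref{4.3}). As $0\in\Phi(a)$ and $\ve$ is arbitrary,
(\ref{4.1}) follows.

\section{The lower bound}\label{sec5}

It remains to prove that
\begin{equation}\label{5.1}
\lim_{n\to\infty}\sup_{\gam\in\Phi(1/c)}\rho(\gam,W_n^c)=0\quad\text{a.s.}
\end{equation}
Put $a=1/c$, fix $\ve>0$ and $\gam\in\Phi(a)$, and take $\del$ from (\ref{3.2}).
Let
\[
N=[e^{(a-\del)b}]+1,\qquad J_b=\{tb^2:\ t=\ell N,\dots,(\ell+1)N-1\}.
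\]
For such $t$ and $1\le i\le\ell$ the products $it$ are all different, because
$i\ell N\le it<(i+1)\ell N$. So the products $im$, $m\in J_b$, are distinct
multiples of $b^2$, and for large $b$ Lemma \ref{lem3.2} applies with $g=b^2$ and
$\Gam=\{\gam\}$. It gives
\begin{align*}
P\Big\{\min_{m\in J_b}\rho(V_{m,b},\gam)\ge3\ve\Big\}
&\le\big(1-e^{-(a-2\del)b}\big)^N+CNe^{-\ka b^2}\\
&\le\exp(-e^{\del b})+Ce^{ab-\ka b^2},
\end{align*}
which is summable in $b$. If $b=b_c(n)$ and $n$ is large, then every $m\in J_b$
satisfies $m+b\le(\ell+1)Nb^2\le e^{ab}\le n$, and so $V_{m,b}\in W_n^c$. By the
Borel--Cantelli lemma, a.s.\ $\rho(\gam,W^c_n)<3\ve$ for all large $n$.

Applying this to each curve of a finite $\ve$-net in $\Phi(a)$, we see that a.s.\
the supremum in (\ref{5.1}) is at most $4\ve$ for all large $n$. This proves
(\ref{5.1}), which together with (\ref{4.1}) is Theorem \ref{thm2.1}. \qed

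\section{Proof of Corollary \ref{cor2.2}}\label{sec6}

By Lemma \ref{lem3.1}(i) and convexity of $I$ we have $0<I(\be)<\infty$. In view
of (\ref{2.6}) it is enough to check that the maximum of $\gam_1$ over
$\Phi(I(\be))$ equals $\be$. The curve $\gam_u=u\be$ attains this value. If some
$\gam\in\Phi(I(\be))$ had $\gam_1>\be$, then convexity, $I(0)=0$ and Jensen's
inequality would give the contradiction
\[
I(\be)\le\frac{\be}{\gam_1}I(\gam_1)\le\frac{\be}{\gam_1}S(\gam)<I(\be).
\]
The corollary follows. \qed

\section{Appendix}\label{sec7}

For completeness we prove Lemma \ref{lem3.1}. The argument is the standard
polygonal approximation (cf.\ Section 7.4 of \cite{FW} and Section 5.1 of
\cite{DZ}).

\subsection{The rate function}
By (\ref{2.5}), (\ref{2.2}) and Jensen's inequality, $0\le\Pi(\al)\le D|\al|$.
Hence $I(0)=0$ and $\nabla\Pi(0)=0$, so that
$I(\be)\ge t|\be|^2-\Pi(t\be)>0$ for $\be\ne0$ and small $t>0$. Letting
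$t\to\infty$ instead shows that $I(\be)=\infty$ for $|\be|>D$. Thus the curves in
$\Phi(a)$ are $D$-Lipschitz, and $\Phi(a)$ is totally bounded by the
Arzel\`a--Ascoli theorem. This proves (i).

\subsection{Large deviations for the sums $T_n$}
We use the G\"artner--Ellis theorem (Theorem 2.3.6 in \cite{DZ}) in the
following form. Let $\zeta_b$ be random vectors in a Euclidean space such that
$\Lambda(\al)=\lim_bb^{-1}\ln Ee^{b(\al,\zeta_b)}$ exists, is finite and is
differentiable everywhere. Then the Legendre transform $\Lambda^*$ has compact
level sets, and for all closed sets $A$ and open sets $O$,
\begin{equation}\label{7.1}
\limsup_{b\to\infty}\frac1b\ln P\{\zeta_b\in A\}\le-\inf_A\Lambda^*,\qquad
\liminf_{b\to\infty}\frac1b\ln P\{\zeta_b\in O\}\ge-\inf_O\Lambda^* .
\end{equation}

Fix an integer $k>3D/\ve$ and let $\pi\gam$ be the polygon interpolating $\gam$
at the points $i/k$, $0\le i\le k$. Then
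\begin{equation}\label{7.2}
\rho(U_b,\pi U_b)\le D(k^{-1}+b^{-1})<\ve/3\quad\text{for large }b.
\end{equation}
Identify the polygons $\eta$ with these nodes and $\eta_0=0$ with their vectors
of increments $(y_1,\dots,y_k)\in\bbR^{dk}$, and let $\zeta_b=\pi U_b$. For
$\al=(\al_1,\dots,\al_k)$, the quantity $b(\al,\zeta_b)$ differs by at most
$4D\sum_i|\al_i|$ from the exponent in (\ref{2.5}), taken with $n=b$ and the step
function equal to $\al_i$ on $((i-1)/k,i/k)$. So (\ref{7.1}) holds with
\[
\Lambda(\al)=\frac1k\sum_{i=1}^k\Pi(\al_i),\qquad
\Lambda^*(\eta)=\frac1k\sum_{i=1}^kI(ky_i)=S(\eta).
\]

For (ii) take the closed set of polygons
$A=\{\eta:\rho(\eta,\Phi(a))\ge2\ve/3\}$. We have $S>a$ on $A$, and so
$\inf_AS>a$ by compactness of the level sets. By (\ref{7.2}), the event in
(\ref{3.1}) implies $\zeta_b\in A$. Thus (\ref{3.1}) holds whenever
$a+2\del<\inf_AS$.

For (iii) take the open set of polygons $O=\{\eta:\rho(\eta,\gam)<\ve/3\}$. Since
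$\gam$ is $D$-Lipschitz, $O$ contains $\pi\gam$, and hence $\theta\pi\gam$ for some
$\theta\in(0,1)$. By convexity, $I(0)=0$ and Jensen's inequality,
\[
S(\theta\pi\gam)\le\theta S(\pi\gam)\le\theta S(\gam)\le\theta a .
\]
By (\ref{7.2}), $\zeta_b\in O$ implies the event in (\ref{3.2}). Thus (\ref{3.2})
holds whenever $2\del<(1-\theta)a$. \qed

\begin{thebibliography}{Bor}

\bibitem[Bor]{Bor} K.A. Borovkov, \emph{A functional form of the
Erd\H os--R\'enyi law of large numbers}, Theory Probab. Appl. 35 (1990),
762--766.

\bibitem[Bra]{Bra} R.C. Bradley, \emph{Basic properties of strong mixing
conditions. A survey and some open questions}, Probab. Surveys 2 (2005),
107--144.

\bibitem[DK]{DK} M. Denker and Z. Kabluchko, \emph{An Erd\H os--R\'enyi law for
mixing processes}, Probab. Math. Statist. 27 (2007), 139--149.

\bibitem[DN]{DN} M. Denker and M. Nicol, \emph{Erd\H os--R\'enyi laws for
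dynamical systems}, J. London Math. Soc. 87 (2013), 497--508.

\bibitem[DZ]{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques
and Applications}, 2nd ed., Springer, New York, 1998.

\bibitem[ER]{ER} P. Erd\H os and A. R\'enyi, \emph{On a new law of large
numbers}, J. Analyse Math. 23 (1970), 103--111.

\bibitem[FW]{FW} M.I. Freidlin and A.D. Wentzell, \emph{Random Perturbations of
Dynamical Systems}, 3rd ed., Springer, Heidelberg, 2012.

\bibitem[Ki1]{Ki1} Yu. Kifer, \emph{A nonconventional strong law of large
numbers and fractal dimensions of some multiple recurrence sets}, Stoch. Dyn.
12 (2012), 1150023.

\bibitem[Ki2]{Ki2} Yu. Kifer, \emph{An Erd\H os--R\'enyi law for
nonconventional sums}, Electron. Commun. Probab. 20 (2015), no. 83, 1--8.

\bibitem[Ki3]{Ki3} Yu. Kifer, \emph{Functional Erd\H os--R\'enyi law of large
numbers for nonconventional sums under weak dependence}, Electron. J. Probab.
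22 (2017). We refer to the version arXiv:1608.01851.

\bibitem[Ki4]{Ki4} Yu. Kifer, \emph{Erd\H os--R\'enyi law of large numbers in
the averaging setup}, arXiv:1608.01858.

\bibitem[KV]{KV} Yu. Kifer and S.R.S. Varadhan, \emph{Nonconventional large
deviations theorems}, Probab. Theory Related Fields 158 (2014), 197--224.

\bibitem[VR]{VR} V.A. Volkonskii and Yu.A. Rozanov, \emph{Some limit theorems
for random functions. I}, Theory Probab. Appl. 4 (1959), 178--197.

\end{thebibliography}
\end{document}
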